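\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZK}{\mathcal Z^K}
\newcommand{\ii}{\mathbf i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Gamma conjectures via decay rates]{A short proof of the Gamma conjectures for Milnor hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gamma conjecture II for Milnor hypersurfaces, a theorem of Hu, Ke, Li and Song. We show that the conjecture holds for a Fano manifold as soon as the flat sections of a full exceptional collection have pairwise distinct exponential rates along one ray, in any order. For Milnor hypersurfaces, we separate the rates by bounding one Mellin--Barnes integral from above. The same integral also gives Gamma conjecture I.
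\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dubrovin \cite{Dub98} conjectured that, for a Fano manifold $X$ with semisimple quantum cohomology, the monodromy data of the quantum connection come from a full exceptional collection in $\mathcal D^b(X)$. Galkin, Golyshev and Iritani \cite{GGI} sharpened this to Gamma conjecture II; see also \cite{CDG}. Iritani's $\widehat\Gamma$-integral structure \cite{Iri09} attaches a flat section $\ZK(V)$ to each object $V$. The conjecture asks for a full exceptional collection whose sections form an \emph{asymptotically exponential fundamental solution} (AEFS), a basis with prescribed asymptotics in a sector of opening greater than $\pi$.

The known cases include Grassmannians \cite{GGI,CDG}, toric Fano manifolds \cite{FZ}, quadrics \cite{HK}, del Pezzo surfaces \cite{HKLSu} and a $\bbP^1$-bundle over the quadric threefold \cite{Li}. This paper concerns the Milnor hypersurface $H_{n,m}$, the smooth divisor of bidegree $(1,1)$ in $\bbP^n\times\bbP^m$. Our purpose is to give a simpler proof of the main theorem of Hu, Ke, Li and Song \cite[Theorem 1.1]{HKLSo}, which we obtain in \textbf{Section \ref{sec:II}}.

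\begin{thm}\label{thm:II}
Let $n\ge m\ge2$. Then $H_{n,m}$ satisfies Gamma conjecture II.
\end{thm}

The proof in \cite{HKLSo} is the only earlier one we know. It starts from the following result \cite[Theorem 1.2]{HKLSo}, derived there from a presentation of the quantum ring and a Landau--Ginzburg mirror.

\begin{thm}\label{thm:I}
Let $n\ge m\ge2$. Then $H_{n,m}$ satisfies property Gamma-I at all points of $H^2(H_{n,m};\bbR)$, and it satisfies Gamma conjecture I.
\end{thm}

That proof then writes $\ZK(\cO)$ as a Laplace integral and transports its path by the Galois action, controlling the moving eigenvalues by uniform Puiseux estimates. Finally it straightens the resulting curved paths by an isomonodromic deformation, so that a criterion of Hu and Ke \cite{HK} applies. Our proof of Theorem \ref{thm:II} uses none of these steps, and it does not use Theorem \ref{thm:I}. It rests on two observations.

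First, one ray is enough. By \textbf{Theorem \ref{thm:criterion}}, Gamma conjecture II holds if the decay rates
\[
\lambda_\tau(V_i)=-\lim_{z\to+0}z\log\|\ZK(V_i)(\tau,z)\|
\]
of a full exceptional collection $(V_1,\dots,V_N)$ are pairwise distinct at one point $\tau$. Their order does not matter: mutations sort them, and the Euler form then identifies the sorted collection with an AEFS. Semisimplicity is part of the conclusion.

Second, upper bounds for the sections are enough. For line bundles on $H_{n,m}$, Stirling's formula gives such bounds, that is, lower bounds for the rates. These lower bounds add up to almost zero, while the Wronskian shows that the rates add up to at most zero. So every bound is almost sharp, and the rates are distinct. We need not compute the quantum ring or any eigenvalue. The same integral also gives a brief proof of Theorem \ref{thm:I}, which we include.

Several ingredients come from earlier work. From \cite{HKLSo} we keep the idea of applying the Galois action to Orlov's line bundles near the boundary $q_2=0$ of the K\"ahler moduli space. Mellin--Barnes integrals were used for projective spaces in \cite{Dub99,Guz,GGI}. Representations of the kind in Section \ref{sec:MB} are known for complete intersections \cite{HR,Cot}. Related integrals were applied to projective bundles by Shen and Shoemaker \cite{ShSh}, who keep only the Novikov variable of the fibre, and by X.~Li \cite{Li}, who works in sectors wider than $\pi$. For projective spaces, explicit braids relating line bundles to Stokes bases appear in \cite{Guz,TV}. The linear algebra behind our criterion is the familiar fact that a semiorthogonal decomposition is determined by its filtration \cite{Bon}; for its relation to Stokes data see Sanda and Shamoto \cite{SS}. Ordering objects by the growth of their central charges is also central to \cite{HL,Zul}. We do not know an earlier statement of the criterion itself.

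Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:criterion} proves the criterion. Section \ref{sec:MB} reduces the estimate of $\lambda_\tau(\cO)$ to maximizing an elementary function. Sections \ref{sec:I} and \ref{sec:II} prove Theorems \ref{thm:I} and \ref{thm:II} respectively, and are independent of each other.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a Fano manifold. Write $H^*(X)$ for its even cohomology with complex coefficients, $N=\dim H^*(X)$, $c_1=c_1(T_X)$, and $(\cdot,\cdot)$ for the Poincar\'e pairing. Fix a Hermitian norm on $H^*(X)$. Our conventions agree with \cite{GGI,HKLSo}.

\subsection{Quantum cohomology}
The quantum product $*_\tau$ is a finite sum for $\tau\in H^2(X)$. We assume that the big quantum product converges near the large radius limit, and denote its domain of convergence by $B\subset H^*(X)$. This assumption holds whenever $H^2(X)$ generates $H^*(X)$ \cite[Corollary 5.9]{Iri07}. Let $E$ be the Euler vector field, which equals $c_1$ along $H^2(X)$. Let $\mu$ act on $H^{2p}(X)$ as the scalar $p-\frac12\dim X$.

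\subsection{Dubrovin connection}
A flat section is an $H^*(X)$-valued solution $s(\tau,z)$ of
\begin{equation}\label{eq:flat}
\partial_\alpha s=-\frac1z\,\alpha*_\tau s,\qquad z\partial_zs=\frac1z\,E*_\tau s-\mu s,
\end{equation}
where $z$ lies in the universal cover of $\bbC^\times$. We consider these equations both over $B$ and over $H^2(X)$, with $\alpha$ any tangent direction. Taking $\alpha=c_1$ gives
\begin{equation}\label{eq:homog}
s(\tau,z)=z^{-\mu}s(\tau-c_1\log z,1)\qquad(\tau\in H^2(X),\ z>0).
\end{equation}
For flat sections $s,s'$, the pairing $[s,s'):=\big(s(\tau,e^{-\pi\ii}z),s'(\tau,z)\big)$ is constant.

\subsubsection{Flat sections around $z=\infty$}
Let $L(\tau,z)$ be Givental's fundamental solution. It is related to the $J$-function by $(1,L(\tau,z)\alpha)=(J(\tau,-z),\alpha)$. Let $\widehat\Gamma_X=\prod_i\Gamma(1+\delta_i)$, the product being over the Chern roots of $T_X$. For $V\in\mathcal D^b(X)$,
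\[
\ZK(V)=(2\pi)^{-\frac{\dim X}2}L(\tau,z)z^{-\mu}z^{c_1}\Big(\widehat\Gamma_X\cup\sum_p(2\pi\ii)^p\operatorname{ch}_p(V)\Big)
\]
is a flat section. By \cite{Iri09} (see also \cite[Section 1.3]{Iri23}), for objects $V,W$ and a line bundle $M$ we have
\begin{align}
[\ZK(V),\ZK(W))&=\chi(V,W),\label{eq:euler}\\
\ZK(V\otimes M)(\tau,z)&=\ZK(V)(\tau-2\pi\ii c_1(M),z).\label{eq:galois}
\end{align}
The second identity is the Galois action. By the first, the sections of an exceptional collection have a unitriangular Gram matrix, so they are linearly independent.

\subsubsection{Flat sections around $z=0$}
Suppose that $*_\tau$ is semisimple at $\tau\in B$. Rescale its primitive idempotents to an orthonormal basis $\Psi_1,\dots,\Psi_N$ for $(\cdot,\cdot)$, and write $E*_\tau\Psi_i=u_i\Psi_i$. A phase $\phi\in\bbR$ is \emph{admissible} if no nonzero difference $u_i-u_j$ is parallel to $e^{\ii\phi}$. In that case, by \cite[Proposition 2.5.1]{GGI}, there is a unique basis $y_1,\dots,y_N$ of flat sections such that, for some $\epsilon>0$,
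\begin{equation}\label{eq:AEFS}
e^{u_i/z}y_i(\tau,z)\to\Psi_i\quad\text{as }z\to0\text{ with }|\arg z-\phi|<\tfrac\pi2+\epsilon.
\end{equation}
This basis is the AEFS at $(\tau,\phi)$. We number it so that $\im(e^{-\ii\phi}u_i)$ is nonincreasing in $i$.

\subsection{Gamma conjecture II}

\begin{conjecture}[{\cite[Conjecture 4.6.1]{GGI}}]
Suppose that $B$ contains a semisimple point and that $\mathcal D^b(X)$ has a full exceptional collection. Then for every semisimple $\tau\in B$ and every admissible $\phi$, the AEFS at $(\tau,\phi)$ equals $(\ZK(V_1),\dots,\ZK(V_N))$ for some full exceptional collection $(V_1,\dots,V_N)$.
\end{conjecture}

Recall that a \emph{right mutation} replaces an adjacent pair $(V,W)$ in a full exceptional collection by $(W,R_WV)$, where
\begin{equation}\label{eq:mutation}
[R_WV]=[V]-\chi(V,W)[W]
\end{equation}
in the $K$-group. The result is again a full exceptional collection \cite{Bon}.

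\begin{remark}\label{rmk:onepoint}
When $(\tau,\phi)$ varies, the AEFS changes by mutations. It is therefore enough to prove the conjecture at one pair $(\tau,\phi)$; see \cite[Remark 4.6.3]{GGI} and \cite[Remark 4.13]{GI}. This standard reduction is also used in \cite{HKLSo}.
\end{remark}

\section{A criterion for Gamma conjecture II}\label{sec:criterion}

\subsection{Decay rates}
We use a classical theorem of Perron \cite{Per}; see also \cite[Chapter IV]{Cop} and \cite[Chapter X]{Har}.

\begin{prop}[Perron]\label{prop:perron}
Consider the system $ds/dR=-(A+P(R))s$, where the matrix $A$ is constant, and $P$ is continuous and tends to $0$ as $R\to+\infty$. For every nonzero solution, the limit $-\lim_{R\to+\infty}R^{-1}\log\|s(R)\|$ exists and is the real part of an eigenvalue of $A$. The solutions with limit at least $c$, together with $0$, form a space whose dimension is the number of eigenvalues with real part at least $c$, counted with multiplicity.
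\end{prop}

In the variable $R=1/z$, the second equation in \eqref{eq:flat} has this form, with $A=E*_\tau$ and $P=-\mu/R$. So every nonzero flat section has a \emph{decay rate}
\[
\lambda_\tau(s):=-\lim_{z\to+0}z\log\|s(\tau,z)\|,
\]
taken along $\arg z=0$. It is the real part of an eigenvalue of $E*_\tau$, and may be negative. Put $\lambda_\tau(V):=\lambda_\tau(\ZK(V))$. For $\tau\in H^2(X)$ and $r>0$, equation \eqref{eq:homog} gives
\begin{equation}\label{eq:scale}
\lambda_\tau(s)=-\lim_{R\to+\infty}\frac{\log\|s(\tau+c_1\log R,1)\|}R,\qquad \lambda_{\tau+c_1\log r}(s)=r\lambda_\tau(s).
\end{equation}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
Let $(V_1,\dots,V_N)$ be a full exceptional collection in $\mathcal D^b(X)$, and let $\tau\in B$. If $\lambda_\tau(V_1),\dots,\lambda_\tau(V_N)$ are pairwise distinct, then $*_\tau$ is semisimple and Gamma conjecture II holds for $X$.
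\end{thm}

\begin{proof}
By Proposition \ref{prop:perron}, $E*_\tau$ has $N$ eigenvalues with distinct real parts, say $\re u_1>\dots>\re u_N$. Hence $E$ generates the algebra $(H^*(X),*_\tau)$, and this algebra is semisimple. The phase $\phi=-\pi/2$ is admissible, and $\im(e^{-\ii\phi}u_i)=\re u_i$. Let $y_1,\dots,y_N$ be the AEFS at $(\tau,\phi)$.

The sector in \eqref{eq:AEFS} contains the rays $\arg z=0$ and $\arg z=-\pi$. Thus the constant $[y_i,y_j)$ equals $e^{(u_i-u_j)/z}(\delta_{ij}+o(1))$ as $z\to+0$, and so
\begin{equation}\label{eq:gram}
[y_i,y_i)=1,\qquad[y_i,y_j)=0\quad(i>j).
\end{equation}
Also by \eqref{eq:AEFS}, a nonzero section $\sum_ia_iy_i$ has rate $\re u_k$, where $k$ is the largest index with $a_k\ne0$.

Suppose that $\lambda_\tau(V_i)<\lambda_\tau(V_{i+1})$ for some $i$. Adding a section of larger rate does not change the rate, so $\lambda_\tau(R_{V_{i+1}}V_i)=\lambda_\tau(V_i)$ by \eqref{eq:mutation}. The right mutation therefore just exchanges the two rates. After finitely many mutations the rates are decreasing. Then $\lambda_\tau(V_k)=\re u_k$, and $s_k:=\ZK(V_k)$ lies in the span of $y_1,\dots,y_k$.

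We show by induction on $k$ that $s_k=\pm y_k$. Write $s_k=\sum_{i=j}^ka_iy_i$ with $a_j\ne0$. If $j<k$, then \eqref{eq:gram}, the induction hypothesis and \eqref{eq:euler} give
\[
a_j=[s_k,y_j)=\pm\chi(V_k,V_j)=0,
\]
a contradiction. So $s_k=a_ky_k$, and $a_k^2=\chi(V_k,V_k)=1$.

Replacing $V_k$ by $V_k[1]$ where necessary, we obtain $\ZK(V_k)=y_k$ for all $k$. The theorem follows by Remark \ref{rmk:onepoint}.
\end{proof}

\section{Mellin--Barnes integrals for Milnor hypersurfaces}\label{sec:MB}

From now on $X=H_{n,m}$ with $n\ge m\ge2$. Let $h_1,h_2$ be the hyperplane classes pulled back from $\bbP^n,\bbP^m$, and let $\cO(a,b)$ be the line bundle with first Chern class $ah_1+bh_2$. The projection $X\to\bbP^m$ is a $\bbP^{n-1}$-bundle with relative hyperplane bundle $\cO(1,0)$. Hence $N=n(m+1)$, and $h_1,h_2$ generate $H^*(X)$. In particular the convergence assumption holds. The normal bundle sequence gives
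\[
c_1=nh_1+mh_2,\qquad\widehat\Gamma_X=\frac{\Gamma(1+h_1)^{n+1}\Gamma(1+h_2)^{m+1}}{\Gamma(1+h_1+h_2)}.
\]
Write $\tau=t_1h_1+t_2h_2$ and $q_i=e^{t_i}$. The small quantum product is polynomial in $q_1,q_2$, and is graded by $\deg h_i=1$, $\deg q_1=n$, $\deg q_2=m$. Givental's mirror theorem \cite{Giv98,CG} states that
\begin{equation}\label{eq:J}
J(\tau,z)=e^{\tau/z}\sum_{d_1,d_2\ge0}\frac{q_1^{d_1}q_2^{d_2}\prod_{l=1}^{d_1+d_2}(h_1+h_2+lz)}{\prod_{l=1}^{d_1}(h_1+lz)^{n+1}\prod_{l=1}^{d_2}(h_2+lz)^{m+1}}.
\end{equation}
There is no mirror map because the sum is $1+O(z^{-2})$.

\subsection{Stirling's formula}
A \emph{half-strip} is a set $\{\re x\le r_0,\ -r_1\le\im x\le r_2\}$ with all $r_i>0$. A \emph{Hankel contour} is the positively oriented boundary of a half-strip. The letter $C$ denotes constants that may change from line to line.

Using the principal logarithm, put
\[
g(x)=\re(x\log x-x)=(\log|x|-1)\re x-\arg x\cdot\im x.
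\]
This function extends continuously to all of $\bbC$. It satisfies
\begin{equation}\label{eq:dg}
\frac{\partial g}{\partial\re x}=\log|x|\quad(x\ne0),\qquad\frac{\partial g}{\partial\im x}=-\arg x\quad(x\notin\bbR_{\le0}),
\end{equation}
and
\begin{align}
g(Rx)&=Rg(x)+R\log R\cdot\re x&&\text{for }R>0,\label{eq:gscale}\\
g(x)&=-|x|\log|x|+O(1+|x|)&&\text{on each half-strip}.\label{eq:gtail}
\end{align}

\begin{lemma}\label{lem:stirling}
We have $|1/\Gamma(x)|\le C(1+|x|)e^{-g(x)}$ on $\bbC$. For each $\delta>0$, we have $|\Gamma(x)|\le C_\delta e^{g(x)}$ whenever $\operatorname{dist}(x,\bbZ_{\le0})\ge\delta$.
\end{lemma}

\begin{proof}
We may assume $|x|\ge1$. If $\re x\ge0$, Stirling's formula gives $|\Gamma(x)|\asymp|x|^{-1/2}e^{g(x)}$. If $\re x\le0$, the identities $\Gamma(x)\Gamma(-x)=-\pi/(x\sin\pi x)$ and $g(x)+g(-x)=-\pi|\im x|$ give the same estimate with the extra factor $e^{\pi|\im x|}/|\sin\pi x|$. This factor is at least $1$, and is bounded when $x$ stays away from the integers.
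\end{proof}

\subsection{A bound for the decay rate}
Put $\beta(x,y)=g(x)+g(y)-g(x+y)$ and
\[
F_\tau(x,y)=n\,g(x)+m\,g(y)+\beta(x,y)-\re(t_1x+t_2y).
\]
By \eqref{eq:gscale}, the continuous function $\beta$ is positively homogeneous of degree one, so it is $O(|x|+|y|)$. By \eqref{eq:gtail}, on any product of two half-strips we then have
\begin{equation}\label{eq:Ftail}
F_\tau(x,y)\le C-|x|-|y|,
\end{equation}
locally uniformly in $\tau$. In particular the maximum below is attained.

\begin{prop}\label{prop:bound}
For every $\tau\in H^2(X)$ and all Hankel contours $\gamma_1,\gamma_2$,
\[
\lambda_\tau(\cO)\ge-\max_{\gamma_1\times\gamma_2}F_\tau.
\]
\end{prop}

\begin{proof}
Put $s(\tau)=(2\pi)^{\dim X/2}\ZK(\cO)(\tau,1)$ and
\[
G_\tau(x,y)=\frac{\Gamma(x)^{n+1}\Gamma(y)^{m+1}}{\Gamma(x+y)}\,e^{-t_1x-t_2y}.
\]
For a power series $f$, the integral $\int_Xf(h_1,h_2)$ is the residue at $x=y=0$ of $(x+y)x^{-n-1}y^{-m-1}f(x,y)$. Using \eqref{eq:J} and $\Gamma(x-d)=\Gamma(x)/\prod_{l=1}^d(x-l)$, we find
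\begin{align*}
(1,s(\tau))=\int_X\widehat\Gamma_X\,J(\tau,-1)
&=\sum_{d_1,d_2\ge0}\ \Res_{x=-d_1}\ \Res_{y=-d_2}G_\tau\\
&=\frac1{(2\pi\ii)^2}\int_{\gamma_1\times\gamma_2}G_\tau\,dx\,dy.
\end{align*}
For the last equality, cut off both half-strips at real part $-l-\frac12$ and let the integer $l$ tend to infinity. This is justified by \eqref{eq:Ftail}, because Lemma \ref{lem:stirling} gives
\begin{equation}\label{eq:G}
|G_\tau(x,y)|\le C_\delta(1+|x|+|y|)\,e^{F_\tau(x,y)}
\end{equation}
for all $\tau$ when $x$ and $y$ have distance at least $\delta$ from $\bbZ_{\le0}$. The same bounds allow differentiation in $\tau$ under the integral.

For a homogeneous class $\alpha$, equation \eqref{eq:flat} gives
\[
(h_i\cup\alpha,s)=-\partial_{t_i}(\alpha,s)-(h_i*_\tau\alpha-h_i\cup\alpha,\,s).
\]
Here $h_i*_\tau\alpha-h_i\cup\alpha$ is a $\bbC[q_1,q_2]$-combination of classes of degree at most $\deg\alpha$. By induction on the degree, every component $(\alpha,s(\tau))$ equals $\int_{\gamma_1\times\gamma_2}P_\alpha G_\tau\,dx\,dy$ for a polynomial $P_\alpha\in\bbC[x,y,q_1,q_2]$ that does not depend on the contours.

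Apply this at $\tau+c_1\log R$, where $R\ge1$, with the contours $R\gamma_1$ and $R\gamma_2$. By \eqref{eq:gscale} we have $F_{\tau+c_1\log R}(Rx,Ry)=RF_\tau(x,y)$. Let $M=\max_{\gamma_1\times\gamma_2}F_\tau$. Then \eqref{eq:G} gives, for some $k$,
\[
\|s(\tau+c_1\log R)\|\le CR^k\int_{\gamma_1\times\gamma_2}(1+|x|+|y|)^ke^{RF_\tau}\,|dx|\,|dy|\le CR^ke^{RM}.
\]
The last step uses $RF_\tau\le(R-1)M+F_\tau$ and \eqref{eq:Ftail}. Now apply \eqref{eq:scale}.
\end{proof}

\section{Gamma-I for Milnor hypersurfaces}\label{sec:I}

This section is not needed for Theorem \ref{thm:II}.

\subsection{Property Gamma-I}
Following \cite{HKLSu,HKLSo}, property Gamma-I at $\tau\in H^2(X)$ consists of two conditions:
\begin{enumerate}
\item $c_1*_\tau$ has a simple eigenvalue $T$ whose real part exceeds that of every other eigenvalue;
\item $e^{T/z}\ZK(\cO)(\tau,z)$ has moderate growth as $z\to+0$.
\end{enumerate}
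Under (1), the flat sections with the growth in (2) form a line \cite[Remark 3.1.9]{GGI}. By the dimension count in Proposition \ref{prop:perron}, this line contains every section of rate at least $\re T$. So (2) is equivalent to $\lambda_\tau(\cO)\ge\re T$.

Property $\cO$ says that the spectral radius $T$ of $c_1*_0$ is a simple eigenvalue, and that every eigenvalue of modulus $T$ is $\zeta T$ with $\zeta^r=1$. Here $r$ is the Fano index, which is $\gcd(n,m)$ in our case. Under Property $\cO$, Gamma conjecture I is statement (2) at $\tau=0$.

\subsection{Gamma-I for $H_{n,m}$}
Let $\tau$ be real, so that $q_1,q_2>0$. Consider the equations
\begin{equation}\label{eq:crit}
x^{n+1}=q_1(x+y),\qquad y^{m+1}=q_2(x+y).
\end{equation}
By the intermediate value theorem, $w=(q_1w)^{1/(n+1)}+(q_2w)^{1/(m+1)}$ for some $w>0$. The two summands form a positive solution $(x_0,y_0)$ of \eqref{eq:crit}. Put $T=nx_0+my_0$.

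\begin{lemma}\label{lem:spec}
Every eigenvalue $u$ of $c_1*_\tau$ satisfies $|u|\le T$, with equality only if $u=\zeta T$ and $\zeta^n=\zeta^m=1$. The multiplicity of $T$ as an eigenvalue is at most one.
\end{lemma}

\begin{proof}
The series \eqref{eq:J} satisfies $(z\partial_{t_1})^{n+1}J=q_1(z\partial_{t_1}+z\partial_{t_2}+z)J$ and $(z\partial_{t_2})^{m+1}J=q_2(z\partial_{t_1}+z\partial_{t_2}+z)J$. Such equations become relations in quantum cohomology on replacing $z\partial_{t_i}$ by $h_i$ and then $z$ by $0$ \cite[Corollary 6.4]{Giv96}. Since $h_1,h_2$ also generate $(H^*(X),*_\tau)$, this algebra is a quotient of the coordinate ring of the scheme \eqref{eq:crit}. So $u=nx+my$ for a solution $(x,y)$.

Put $\rho=\max(|x|/x_0,|y|/y_0)$. Then
\[
(|x|/x_0)^{n+1}=(|y|/y_0)^{m+1}=|x+y|/(x_0+y_0)\le\rho.
\]
Hence $\rho\le1$ and $|u|\le T$. Equality forces $(x,y)=\zeta(x_0,y_0)$ with $|\zeta|=1$, and then $\zeta^n=\zeta^m=1$ by \eqref{eq:crit}. Finally, $(x_0,y_0)$ is a reduced point: the Jacobian
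\[
\big((n+1)x_0^n-q_1\big)\big((m+1)y_0^m-q_2\big)-q_1q_2
\]
is positive, because $x_0^n>q_1$ and $y_0^m>q_2$.
\end{proof}

\begin{lemma}\label{lem:top}
We have $\lambda_\tau(\cO)\ge T$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the boundary of $\{\re x\le1,\ |\im x|\le2\}$. Let $(x,y)=(x_0\xi,y_0\eta)$ be a maximum point of $F_\tau$ on $x_0\gamma\times y_0\gamma$.

Suppose that $\re\xi<1$. Then $|\xi|\ge2$, and $x$ can move to the right along its contour. By \eqref{eq:dg}, this motion would increase $F_\tau$ if $|x|^{n+1}>q_1|x+y|$. So $|x|^{n+1}\le q_1|x+y|$, which gives $|\xi|^{n+1}\le\max(|\xi|,|\eta|)$. It follows that $|\eta|>|\xi|$ and $|\eta|\ge8$, whence $\re\eta<1$. The same argument for $\eta$ now gives $|\xi|>|\eta|$, a contradiction. Thus $\re x=x_0$, and likewise $\re y=y_0$.

By \eqref{eq:dg}, $g(x)\le g(x_0)$ and $g(y)\le g(y_0)$. Euler's beta integral gives $|\mathrm B(Rx,Ry)|\le\mathrm B(Rx_0,Ry_0)$ for $R>0$. Letting $R\to\infty$ and using Stirling's formula, we get $\beta(x,y)\le\beta(x_0,y_0)$. Therefore $F_\tau(x,y)\le F_\tau(x_0,y_0)$, and the right side equals $-T$ by \eqref{eq:crit}. Apply Proposition \ref{prop:bound}.
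\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
By Lemma \ref{lem:top} and Proposition \ref{prop:perron}, some eigenvalue of $c_1*_\tau$ has real part at least $T$. By Lemma \ref{lem:spec}, this eigenvalue is $T$, condition (1) holds, and Property $\cO$ holds. Lemma \ref{lem:top} then gives condition (2).
\end{proof}

\section{Gamma conjecture II for Milnor hypersurfaces}\label{sec:II}

\subsection{Decay rates near $q_2=0$}
In this subsection, $\theta$ and $\omega$ are angles in $(-\pi,\pi)\setminus\{\pm\pi/2\}$. Put
\[
g_\theta(x)=g(x)+\theta\im x+\cos\theta.
\]
By \eqref{eq:dg}, the gradient of $g_\theta$ is $(\log|x|,\ \theta-\arg x)$. Both $g_\theta$ and its gradient vanish at $e^{\ii\theta}$.

\begin{lemma}\label{lem:contour}
There is a Hankel contour $\gamma_\theta$ through $e^{\ii\theta}$ such that $g_\theta<0$ on $\gamma_\theta\setminus\{e^{\ii\theta}\}$.
\end{lemma}

\begin{proof}
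Since $g_{-\theta}(\bar x)=g_\theta(x)$, we may assume $\theta\ge0$. Take the boundary of
\[
\{\re x\le|\cos\theta|,\ -1\le\im x\le r\},\qquad
r=\begin{cases}1&\text{if }\theta<\pi/2,\\ \sin\theta&\text{if }\theta>\pi/2;\end{cases}
\]
see Figure \ref{fig}. We check that $g_\theta$ strictly decreases as $x$ moves away from $e^{\ii\theta}$ along this contour.

If $\theta<\pi/2$, then $x$ first moves up with $\arg x>\theta$ or down with $\arg x<\theta$, and then left outside the unit disc. If $\theta>\pi/2$, then in one direction $x$ moves left outside the unit disc. In the other direction it moves right inside the disc, then down with $\arg x<\pi/2<\theta$, then left outside the disc. By the formula for the gradient, each of these motions decreases $g_\theta$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[dotted] (0,0) circle (1);
\draw[gray] (-2.5,0)--(0,0);
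\draw[thick,->] (0.54,0.84)--(0.54,1)--(-2.5,1);
\draw[thick,->] (0.54,0.84)--(0.54,-1)--(-2.5,-1);
\fill (0.54,0.84) circle (1.6pt) node[right] {$e^{\ii\theta}$};
\begin{scope}[xshift=5.2cm]
\draw[dotted] (0,0) circle (1);
\draw[gray] (-2.5,0)--(0,0);
\draw[thick,->] (-0.8,0.6)--(-2.5,0.6);
\draw[thick,->] (-0.8,0.6)--(0.8,0.6)--(0.8,-1)--(-2.5,-1);
\fill (-0.8,0.6) circle (1.6pt) node[above left] {$e^{\ii\theta}$};
\end{scope}
\end{tikzpicture}
\caption{The contour $\gamma_\theta$ for $\theta<\pi/2$ and for $\theta>\pi/2$, with the unit circle. The function $g_\theta$ decreases along the arrows.}
\label{fig}
\end{figure}

For $0<\sigma\le1$, put
\[
\tau(\theta,\omega,\sigma)=\ii n\theta\,h_1+\big((m+1)(\log\sigma+\ii\omega)-\ii\theta\big)h_2.
\]

\begin{prop}\label{prop:rate}
Fix $\theta$, $\omega$ and $\epsilon>0$. For all sufficiently small $\sigma$,
\[
\lambda_{\tau(\theta,\omega,\sigma)}(\cO)\ge n\cos\theta+(m+1)\sigma\cos\omega-\epsilon\sigma.
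\]
\end{prop}

\begin{proof}
Let $\tau=\tau(\theta,\omega,\sigma)$. By \eqref{eq:gscale},
\[
F_\tau(x,\sigma y)=-n\cos\theta-(m+1)\sigma\cos\omega+\sigma Q_\sigma(x,y),
\]
where
\[
Q_\sigma=\frac n\sigma\,g_\theta(x)+(m+1)g_\omega(y)+D_\sigma,\qquad
D_\sigma=\frac{g_\theta(x)-g_\theta(x+\sigma y)}\sigma.
\]
By Proposition \ref{prop:bound} for the contours $\gamma_\theta$ and $\sigma\gamma_\omega$, it suffices to show that $Q_\sigma\le\epsilon$ on $\gamma_\theta\times\gamma_\omega$. The first two terms of $Q_\sigma$ are nonpositive there.

We first bound $D_\sigma$ on $\gamma_\theta\times\gamma_\omega$, uniformly in $\sigma$. The segment from $x$ to $x+\sigma y$ meets $\bbR_{\le0}$ in at most one point. So $|D_\sigma|$ is at most $|y|$ times the mean over this segment of $|\nabla g_\theta(w)|\le\big|\log|w|\big|+2\pi$. The positive part of $\log|w|$ is at most $\log(1+|x|+|y|)$. Its negative part has bounded mean. Indeed, let $\delta=\operatorname{dist}(0,\gamma_\theta)$. A segment shorter than $\delta/2$ stays at distance at least $\delta/2$ from $0$. For longer segments, use that the negative part has integral at most $2$ over any line. Hence
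\begin{equation}\label{eq:D}
|D_\sigma|\le|y|\big(\log(1+|x|+|y|)+C\big)\le|y|\log|y|+C(1+|x|+|y|),
\end{equation}
where the second step uses $\log(1+v)\le v$ with $v=(1+|x|)/|y|$.

Since $g_\theta(x)/\sigma\le g_\theta(x)$, estimates \eqref{eq:gtail} and \eqref{eq:D} give
\[
Q_\sigma\le-n|x|\log|x|-m|y|\log|y|+C(1+|x|+|y|).
\]
So $Q_\sigma<0$ outside a compact set $K\subset\gamma_\theta\times\gamma_\omega$ that does not depend on $\sigma$.

Now let $(x,y)\in K$. The gradient of $g_\theta$ vanishes at $e^{\ii\theta}$, so this point has an open neighbourhood $U$ such that $|D_\sigma|\le\epsilon$ for $x\in U$ and all small $\sigma$. For such $x$ we get $Q_\sigma\le\epsilon$. For $x\notin U$, Lemma \ref{lem:contour} and compactness bound $g_\theta(x)$ above by a negative constant, while $D_\sigma$ is bounded by \eqref{eq:D}. So $Q_\sigma<0$ there for all small $\sigma$.
\end{proof}

\subsection{Gamma conjecture II for $H_{n,m}$}

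\begin{proof}[Proof of Theorem \ref{thm:II}]
Let $\tau_\sigma=\tau(1,1,\sigma)$. For $a,b\in\bbZ$ we have
\[
\tau_\sigma-2\pi\ii(ah_1+bh_2)=\tau(\theta_a,\omega_{ab},\sigma),
\]
where
\[
\theta_a=1-\frac{2\pi a}n,\qquad\omega_{ab}=1-\frac{2\pi(a+nb)}{n(m+1)}.
\]
These angles lie in $1+\pi\mathbb Q$. So none is a multiple of $\pi/2$, and no two add up to zero. Let
\[
I=\{(a,b)\in\bbZ^2:\ |\theta_a|<\pi,\ |\omega_{ab}|<\pi\}.
\]
This set consists of $n$ consecutive values of $a$ and, for each of them, $m+1$ consecutive values of $b$. By Orlov's projective bundle formula \cite{Orl}, the twists of $\mathcal D^b(\bbP^m)$ by $n$ consecutive bundles $\cO(a,0)$ form a semiorthogonal decomposition of $\mathcal D^b(X)$. Any $m+1$ consecutive line bundles form a full exceptional collection on $\bbP^m$ \cite{Bei}. Hence $(\cO(a,b))_{(a,b)\in I}$, in lexicographic order, is a full exceptional collection.

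For $(a,b)\in I$, put
\[
\lambda_{ab}=\lambda_{\tau_\sigma}(\cO(a,b)),\qquad
\ell_{ab}=n\cos\theta_a+(m+1)\sigma\cos\omega_{ab}.
\]
The numbers $\cos\theta_a$ are distinct, and for fixed $a$ so are the numbers $\cos\omega_{ab}$. Thus there is $c>0$ such that any two of the $\ell_{ab}$ differ by at least $c\sigma$ when $\sigma$ is small. Summing over roots of unity gives $\sum_I\ell_{ab}=0$. Take $\epsilon=c/(2N)$. By the Galois action \eqref{eq:galois} and Proposition \ref{prop:rate}, for small $\sigma$ we have
\begin{equation}\label{eq:lower}
\lambda_{ab}-\ell_{ab}\ge-\epsilon\sigma\qquad\text{for all }(a,b)\in I.
\end{equation}

The opposite bound is Lyapunov's inequality, which here reads as follows. The trace of $c_1*_\tau$ is a homogeneous polynomial of degree $1$ in $q_1,q_2$. These variables have degrees $n,m\ge2$, so the trace is zero. The trace of $\mu$ is zero by Poincar\'e duality. By \eqref{eq:flat} and Liouville's formula, the determinant of the $N$ independent sections $\ZK(\cO(a,b))(\tau_\sigma,z)$ is nonzero and constant in $z$. By Hadamard's inequality, the product of their norms is bounded below by a positive constant. Therefore
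\begin{equation}\label{eq:upper}
\sum_I(\lambda_{ab}-\ell_{ab})=\sum_I\lambda_{ab}\le0.
\end{equation}

Together, \eqref{eq:lower} and \eqref{eq:upper} give $|\lambda_{ab}-\ell_{ab}|\le(N-1)\epsilon\sigma<c\sigma/2$. So the rates $\lambda_{ab}$ are pairwise distinct. By \eqref{eq:scale} they remain distinct at $\tau_\sigma+c_1\log r$, and this point lies in $B$ for small $r>0$. Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\end{document}
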